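\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Existence, uniqueness and the onset of reverse flow for three-dimensional stagnation-point flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Howarth--Davey system
$$
f'''+(f+cg)f''+1-(f')^2=0,\qquad g'''+(f+cg)g''+c\big(1-(g')^2\big)=0
$$
describes the steady Navier--Stokes flow at a general stagnation point on a wall. For every strain ratio $-1<c\le1$ we prove that it has exactly one rapidly decaying solution without overshoot. For $c=-1$ the solutions without overshoot are in one-to-one correspondence with their inflow speeds at infinity, which fill the interval $[2\sqrt2,\infty)$. We then show that the rapidly decaying solution has reverse flow if and only if $c<c_*$, for a single critical ratio $c_*\in(-1/2,-1/3)$, as observed numerically by Davey in 1961. The proofs use comparison for cooperative systems and an oscillation argument for two such systems coupled by negative feedback.
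\end{abstract}

\section{Introduction and the main results}

This paper is concerned with the boundary value problem
\begin{equation}\label{HD}
\left\{
\begin{aligned}
&f'''+(f+cg)f''+1-(f')^2=0&&\mbox{ in }(0,\infty),\\
&g'''+(f+cg)g''+c\big(1-(g')^2\big)=0&&\mbox{ in }(0,\infty),\\
&f(0)=f'(0)=g(0)=g'(0)=0,\quad f'(\infty)=g'(\infty)=1.
\end{aligned}
\right.
\end{equation}
If $(f,g)$ solves \eqref{HD}, then
$$
\big(x_1f'(\eta),\;cx_2g'(\eta),\;-f(\eta)-cg(\eta)\big),\qquad \eta=x_3>0,
$$
is an exact steady solution of the Navier--Stokes equations with unit viscosity. It vanishes on the wall $x_3=0$ and is driven by the outer straining flow $(x_1,cx_2,-(1+c)x_3)$. Taking $x_1$ along the larger strain rate, we may assume $c\le1$. The origin is called a nodal point of attachment if $c>0$, and a saddle point of attachment if $-1\le c<0$. For $c<-1$ it is well known that there are no solutions; see the remark at the end of Section 3.

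The case $c=0$ and the case $c=1$, $f=g$, are the flows of Hiemenz and Homann. They reduce to the scalar Falkner--Skan equation, whose theory is classical \cite[Chapter XIV]{Har}. System \eqref{HD} was derived by Howarth \cite{How} in 1951. Davey \cite{Dav} integrated it numerically for $-1\le c\le0$ and found that $g'$ becomes negative near the wall when $c<-0.4294$. Computations also show that solutions are far from unique. There are dual solutions \cite{Lib,SD}, and for $c<0$ there is a continuum of solutions with algebraic decay, in which exponentially decaying ones are embedded; see \cite{Dav} and Hewitt, Duck and Stow \cite{HDS}.

Much less has been proved. Existence in the nodal range goes back to Hastings \cite{Has}. For negative $c$ we recall a result of G.~C.~Yang, L.~F.~Dang and Y.~Z.~Xu giving solutions without reverse flow when $-1/3<c<0$; we quote it from memory and do not use it. To our knowledge, existence in the range of reverse flow, uniqueness, and the presence of a single critical ratio have remained open. We settle these three questions here. A solution of \eqref{HD} will be called
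\begin{itemize}
\item {\it admissible} if $|f'|\le1$ and $|g'|\le1$ on $[0,\infty)$;
\item {\it rapidly decaying} if $\eta^n(1-g'(\eta))\to0$ as $\eta\to\infty$, for every $n$.
\end{itemize}
Admissibility means that there is no overshoot: neither tangential velocity exceeds its outer value in modulus. Reverse flow is allowed, and no monotonicity is assumed.

Our first result shows that these two conditions select exactly one flow.

\begin{theorem}\label{thm1}
For every $-1<c\le1$, problem \eqref{HD} has exactly one admissible, rapidly decaying solution $(f_c,g_c)$. Both $1-f_c'$ and $1-g_c'$ are $O(e^{-\kappa\eta^2})$ for some $\kappa>0$. If $0\le c\le1$, there is no other admissible solution.
\end{theorem}

When $c=-1$ the outer flow is parallel to the wall, and any inflow is produced by the viscous layer itself. In this case we can list all admissible solutions.

\begin{theorem}\label{thm2}
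Let $c=-1$.
\begin{enumerate}
\item[(i)] Every admissible solution has a finite inflow speed $\sigma=\lim_{\eta\to\infty}(f-g)(\eta)$, and $\sigma\ge2\sqrt2$.
\item[(ii)] For each $\sigma\ge2\sqrt2$ there is exactly one admissible solution with inflow speed $\sigma$.
\item[(iii)] Let $(f_{-1},g_{-1})$ be the solution with $\sigma=2\sqrt2$. Then $c\mapsto(f_c,g_c)$ is continuous on $[-1,1]$ in the topology of $C^3_{\rm loc}[0,\infty)$.
\end{enumerate}
\end{theorem}

The bound $2\sqrt2$ is the one predicted by linearization at infinity. The main point of the theorem is that there is no further restriction on $\sigma$, and that $\sigma$ determines the flow.

We turn to the transition found by Davey.

\begin{theorem}\label{thm3}
There exists $c_*\in(-\frac12,-\frac13)$ with the following properties.
\begin{enumerate}
\item[(i)] If $c_*\le c\le1$, then $g_c'>0$ on $(0,\infty)$ and $g_c''(0)\ge0$, with equality only for $c=c_*$.
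\item[(ii)] If $-1\le c<c_*$, then every admissible solution has $g''(0)<0$, and $g'$ changes sign exactly once.
\item[(iii)] The map $c\mapsto g_c''(0)$ is strictly increasing on $[c_*,0]$.
\end{enumerate}
\end{theorem}

Our last result confirms the continuum seen in \cite{Dav,HDS}. In particular, the decay condition in Theorem \ref{thm1} cannot be dropped for any $c\in(-1,0)$. Put $\rho(c)=g_c''(0)/f_c''(0)$.

\begin{theorem}\label{thm4}
Let $-1<c<0$. Every admissible solution other than $(f_c,g_c)$ satisfies
$$
\lim_{\eta\to\infty}\frac{\ln(1-g'(\eta))}{\ln\eta}=\frac{2c}{1+c}.
$$
Moreover $-\rho(-c)<c<\rho(c)$, and for each $r\in(-\rho(-c),\rho(c))$ there is such a solution with $g''(0)=rf''(0)$.
\end{theorem}

We do not claim that $r$ determines the solution in Theorem \ref{thm4}, and we do not study solutions with overshoot.

For $c\ge0$ the problem is order preserving, and uniqueness follows by sliding, in the spirit of \cite{BN}. For $c<0$ we pass to logarithmic derivatives, which obey cooperative systems, and in Theorem \ref{thm3} we also compare with rescaled solutions. Both techniques appear, for radial quasilinear systems, in Ghergu, Giacomoni and Singh \cite{GGS}. The difficulty here is that the full system is not cooperative. With $f'$ as independent variable, as in Crocco's transformation, it splits into two cooperative blocks. We prove that $g_c'$ is a convex function of $f_c'$, even in the presence of reverse flow, and this makes the feedback between the blocks negative. Uniqueness then follows from an oscillation argument of the kind used by L\'opez-G\'omez and Pardo \cite{LP} for predator--prey systems on a bounded interval (see also \cite{MS}), together with an estimate which excludes oscillation at infinity.

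Sections 2--5 prove the four theorems in turn. Three standard facts are collected in Appendix A.

\section{Proof of Theorem \ref{thm1}}

Throughout the paper we write
$$
k=-c\in[-1,1],\qquad u=f',\qquad w=g',\qquad h=f+cg,\qquad H(\eta)=\int_0^\eta h,
$$
and $\cL\zeta=\zeta''+h\zeta'=e^{-H}(e^H\zeta')'$. The equations and the conditions at the wall become
\begin{equation}\label{S}
\left\{
\begin{aligned}
&\cL u=-(1-u^2),\qquad \cL w=k(1-w^2),\qquad h'=u-kw,\\
&u(0)=w(0)=h(0)=0.
\end{aligned}
\right.
\end{equation}
A {\it profile of length} $L\in(0,\infty]$ is a solution of \eqref{S} between $0$ and $L$ such that $|u|,|w|\le1$, $u(L)=1$ and, in case $k\le0$, also $w(L)=1$. Values at $L=\infty$ are limits. Admissible solutions are profiles of infinite length. Since the constants $\pm1$ solve both second order equations, every profile satisfies $|u|,|w|<1$ on $[0,L)$.

\begin{lemma}\label{basic}
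Every profile has the following properties.
\begin{enumerate}
\item[(i)] $0<u'\le u'(0)e^{-H}$ on $[0,L)$. If $k\le0$, the same holds for $w$.
\item[(ii)] If $k>0$, then $e^Hw'$ is strictly increasing and $-u\le w<u$ on $(0,L)$.
\item[(iii)] On $(0,L)$ we have $h'>0$, $h'\ge(1-k^+)u$ and $u\ge1-e^{-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $e^Hu'$ is nonincreasing. If $u'\le0$ at some point, then $u$ is nonincreasing from there on, which contradicts $u<1=u(L)$. The same applies to $w$ if $k\le0$.

(ii) The first claim follows from \eqref{S}. For the second, apply Lemma \ref{MP} first to $\cL(u-w)<0$ and then to
\begin{equation}\label{sum}
\cL(u+w)-(u-w)(u+w)=-(1-k)(1-w^2)\le0.
\end{equation}

(iii) If $k\le0$ then $h'\ge u$, and if $k>0$ then $h'=(1-k)u+k(u-w)$. This proves the claims on $h'$. It follows that $u''\le u^2-1\le u-1$, so $(u')^2-(1-u)^2$ is nonincreasing. Its limit at $L$ is nonnegative, whence $u'\ge1-u$.
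\end{proof}

We introduce the logarithmic derivatives
$$
X=\frac{u'}{1-u},\qquad Z=\frac{w'}{1-w},
$$
which satisfy
\begin{equation}\label{XZ}
X'=X(X-h)-(1+u),\qquad Z'=Z(Z-h)+k(1+w).
\end{equation}
For $\Lambda=Z-h/2$ this gives
\begin{equation}\label{Lam}
\Lambda'=\Lambda^2-\frac{h^2}4-\frac{h'}2+k(1+w).
\end{equation}
We call a profile {\it fast} if
\begin{equation}\label{fast}
2w'\ge h(1-w)\quad\mbox{ wherever }\quad h>2\sqrt2.
\end{equation}

\begin{lemma}\label{fix}
Let $0<L<\infty$ and let $\Phi:C^1[0,L]\times C^1[0,L]\to\R$ be continuous, with $\Phi\equiv1$ if $k\le0$. Then there is a profile of length $L$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $\Phi(u,w)=0$;
\item[(b)] $\Phi(u,w)>0$ and $w(L)=1$;
\item[(c)] $\Phi(u,w)<0$ and $w(L)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(s)=\max\{-1,\min\{1,s\}\}$. Given $(\bar u,\bar w,\bar\omega)\in C^1\times C^1\times\R$, put $h(\eta)=\int_0^\eta(\chi(\bar u)-k\chi(\bar w))$ and solve the linear problems
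$$
\begin{aligned}
\cL u&=-(1-\chi(\bar u)^2),& u(0)&=0,& u(L)&=1,\\
\cL w&=k(1-\chi(\bar w)^2),& w(0)&=0,& w(L)&=\chi(\bar\omega).
\end{aligned}
$$
Put also $\omega=\chi(\bar\omega+\Phi(\bar u,\bar w))$. The map $(\bar u,\bar w,\bar\omega)\mapsto(u,w,\omega)$ is continuous, and its range is bounded in $C^2\times C^2\times\R$. By Schauder's theorem it has a fixed point. On a component of $\{|u|>1\}$ we would have $\cL u=0$ with equal values at the two ends, which is impossible. So $|u|\le1$, likewise $|w|\le1$, and \eqref{S} holds. The three alternatives follow from $w(L)=\chi(w(L)+\Phi(u,w))$.
\end{proof}

\begin{lemma}\label{limit}
\begin{enumerate}
\item[(i)] A profile of finite length with $w(L)=1$ is fast.
\item[(ii)] If $k<1$, a fast profile of infinite length is admissible, and $1-u$, $1-w$ are $O(e^{-\kappa\eta^2})$ for some $\kappa>0$.
\item[(iii)] Any sequence of profiles with parameters $k_n\to k$ and lengths $L_n\to\infty$, $L_n\le\infty$, has a subsequence converging in $C^2_{\rm loc}[0,\infty)$. If $k>0$, the limit is a profile. If all terms are fast, the limit is a fast profile, for any $k$.
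\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $h(\eta_0)>2\sqrt2$ and $\Lambda(\eta_0)<0$. By \eqref{Lam}, $\Lambda'<\Lambda^2$ on $[\eta_0,L)$, so $\Lambda$ stays negative. Then $Z$ is bounded above, whereas $\int_0^\eta Z=-\ln(1-w)\to\infty$ as $\eta\to L$.

(ii) Lemma \ref{basic}(iii) gives $h\ge(1-k^+)(\eta-1)$. Now integrate \eqref{fast} and the bound for $u'$ in Lemma \ref{basic}(i).

(iii) We have $0\le h_n'\le2$, and each of $|u_n'|$, $|w_n'|$ is at most $1$ somewhere in $[0,1]$. By \eqref{S}, the sequence is bounded in $C^3_{\rm loc}$. The weak inequalities of Lemma \ref{basic}(iii) pass to the limit, and so does \eqref{fast}. When $k\le0$ they yield $w(\infty)=1$, as in (ii).
\end{proof}

Taking $\Phi\equiv1$ and letting $L\to\infty$, we obtain a fast profile of infinite length for every $k\in[-1,1]$. By Lemma \ref{limit}(ii), {\it the existence part of Theorem \ref{thm1} follows.}

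We now prepare the proof of uniqueness. For an admissible solution set
$$
t=-\ln(1-u),\qquad Y=-\ln(1-w),\qquad R=\frac ZX,\qquad D=k(1+w)+(1+u)R.
$$
Since $dt/d\eta=X>0$, we may take $t\in[0,\infty)$ as independent variable. With a dot denoting $d/dt$, we obtain from \eqref{XZ}
\begin{equation}\label{T}
\left\{
\begin{aligned}
\dot X&=X-h-\frac{1+u}{X},&\qquad \dot h&=\frac{u-kw}{X},\\
\dot Y&=R,& \dot R&=R^2-R+\frac{D}{X^2},
\end{aligned}
\right.
\end{equation}
where $u=1-e^{-t}$ and $w=1-e^{-Y}$.

\begin{lemma}\label{asym}
Let $0<k\le1$. Every admissible solution satisfies $0<X-h\le2$. If $h(\infty)=\infty$, then either $Z/h\to1$ or $hZ\to2k$ as $\eta\to\infty$.
\end{lemma}

\begin{proof}
We have $(X-h)'=X(X-h)-(1+u+h')$, with $1\le1+u+h'\le4$. If $X-h>2$ at some point, then $(X-h)'\ge(X-h)^2-4$ from there on, and $X$ blows up. If $X\le h$ at some point, this inequality persists and $X'\le-1$, contrary to $X>0$.

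If $h(\infty)=\infty$, then $X\sim h$, and Lemma \ref{ric} applied to the last equation of \eqref{T} shows that $R\to1$ or $R\to0$. In the second case $Z/h\to0$, and the identity
$$
(hZ)'=h\Big[k(1+w)-\Big(1-\frac Zh-\frac{h'}{h^2}\Big)hZ\Big]
$$
gives $hZ\to2k$.
\end{proof}

For $0<k<1$ we have $h\sim(1-k)\eta$. The two cases of Lemma \ref{asym} then give, respectively,
\begin{equation}\label{dich}
\ln(1-w)\sim-\frac{1-k}2\,\eta^2\qquad\mbox{ and }\qquad \ln(1-w)\sim-\frac{2k}{1-k}\ln\eta .
\end{equation}
So rapid decay is equivalent to $R\to1$.

The next lemma fixes the sign of the coupling between the two rows of \eqref{T}.

\begin{lemma}\label{convex}
Let $0<k\le1$ and consider an admissible solution, assumed to be rapidly decaying if $k<1$. Then $w'(0)+ku'(0)>0$ and $D>0$ on $[0,\infty)$. Moreover, $w$ is a convex function of $u$.
\end{lemma}

\begin{proof}
{\it Step 1: The inequality at the wall.} The function $m=w+ku$ satisfies
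\begin{equation}\label{m}
\cL m=k(u^2-w^2).
\end{equation}
If $k=1$, then $m'(0)>0$ by \eqref{sum} and Lemma \ref{MP}. Let $k<1$ and suppose $m'(0)\le0$. Put
$$
v=u-w\ge0,\qquad B=\frac{hv}2-m',\qquad K=\frac{h^2}4-\frac{1+k}2\,m.
$$
Using \eqref{m} and $v'=(1+k)u'-m'$, we find
$$
\begin{aligned}
B'&=-\frac h2B+vK+\frac v2\big[(1-k+k^2)u+(1-2k)w\big]+\frac{1+k}2hu',\\
K'&=\frac{1+k}2B+\frac{1-k}4h(u+w).
\end{aligned}
$$
Since $|w|\le u$ and $|1-2k|\le1-k+k^2$, the terms not containing $B$ or $K$ are nonnegative. Also $B(0)\ge0=K(0)$, so Lemma \ref{coop} gives $B\ge0$. Hence $w'\le m'\le h(1-w)/2$ everywhere. This contradicts $Z/h\to1$.

\step{Step 2: Convexity.} Let $P=w'/u'=dw/du$ and
$$
E=(1-w)D=k(1-w^2)+(1-u^2)P.
$$
From \eqref{S},
$$
P'=\frac E{u'},\qquad E'=\frac{1-u^2}{u'}E-2(u+kw)w'.
$$
Clearly $E>0$ wherever $w'\ge0$. By Lemma \ref{basic}(ii), the set $\{w'<0\}$ is empty or has the form $[0,\eta_1)$. On this interval $E'\ge(1-u^2)E/u'$, and $E(0)=m'(0)/u'(0)>0$. Thus $E>0$ there as well.
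\end{proof}

Let $0<k\le1$ and take two solutions as in Lemma \ref{convex}, labelled $1$ and $2$. Regard both as functions of $t$ and set
$$
x=X_1-X_2,\qquad y=h_2-h_1,\qquad a=Y_1-Y_2,\qquad b=R_1-R_2.
$$
Then $w_1-w_2=\varphi a$, where $\varphi=\int_0^1e^{-Y_2-sa}ds$ lies between $e^{-Y_1}$ and $e^{-Y_2}$. Subtracting the two copies of \eqref{T} yields
\begin{equation}\label{lin}
\left\{
\begin{aligned}
\dot x&=\mu x+y,&\qquad\dot y&=\gamma x+\beta a,&\qquad y(0)&=0,\\
\dot a&=b,&\dot b&=\nu b+\alpha a-\varepsilon x,& a(0)&=0,
\end{aligned}
\right.
\end{equation}
where
\begin{equation}\label{coef}
\begin{aligned}
\mu&=1+\frac{1+u}{X_1X_2},&\quad\gamma&=\frac{u-kw_2}{X_1X_2},&\quad\beta&=\frac{k\varphi}{X_1},\\
\nu&=R_1+R_2-1+\frac{1+u}{X_1^2},&\alpha&=\frac{k\varphi}{X_1^2},&\varepsilon&=\frac{(X_1+X_2)D_2}{X_1^2X_2^2}.
\end{aligned}
\end{equation}
By Lemmas \ref{basic} and \ref{convex},
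\begin{equation}\label{sign}
\mu\ge1,\qquad \alpha,\gamma\ge0,\qquad\beta,\varepsilon>0.
\end{equation}
Case (B) of the following lemma will be used in Section 3.

\begin{lemma}\label{osc}
Let $(x,y,a,b)$ solve \eqref{lin} on $[0,\infty)$, with continuous coefficients satisfying \eqref{sign}. Suppose that, as $t\to\infty$,
$$
|x|+|a|=O(t),\qquad\alpha+\beta=O(e^{-3\delta t})\mbox{ for some }\delta>0,\qquad\nu\to\nu_\infty\in\R,
$$
and that one of the following holds:
\begin{enumerate}
\item[(A)] $\nu_\infty>0$, $\varepsilon$ is integrable, and $b\to0$;
\item[(B)] $\gamma$ is integrable, $\varepsilon$ is bounded, and $y\to0$.
\end{enumerate}
Then $(x,y,a,b)\equiv0$.
\end{lemma}

\begin{proof}
Assume that the solution is nontrivial, and put $I(t)=\int_t^\infty\beta|a|$.

\step{Step 1: It is impossible that $x>0$, $a<0$, $b<0$ for all large $t$.}

In case (A) these signs give $\dot b<\nu b<0$ for large $t$, contrary to $b\to0$.

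In case (B) we first derive an estimate which does not depend on any signs. Since $\mu\ge1$ and $x=O(t)$,
\begin{equation}\label{rep}
x(t)=-\int_t^\infty e^{-\int_t^s\mu}\,y(s)\,ds,\qquad y(t)=-\int_t^\infty(\gamma x+\beta a).
\end{equation}
Let $N(t)=\sup_{[t,\infty)}|y|$, and take $t$ so large that $\int_t^\infty\gamma\le1/3$. Then $|x|\le N(t)$ on $[t,\infty)$ and $N(t)\le N(t)/3+I(t)$. Therefore
\begin{equation}\label{xB}
\sup_{[t,\infty)}|x|\le\frac32I(t).
\end{equation}
If $a<0$ for large $t$, then \eqref{rep} and \eqref{xB} give $y\ge I/2>0$, and hence $x<0$, for large $t$.

\step{Step 2: Each of $x$, $a$, $b$ has arbitrarily large zeros.}

Consider the following two conditions on a time $\tau$, each understood up to a change of sign of the whole vector $(x,y,a,b)$:
\begin{enumerate}
\item[(I)] $x(\tau)\ge0$, $y(\tau)\ge0$, and $a>0$ immediately to the right of $\tau$;
\item[(II)] $x(\tau)>0$, $a(\tau)=0$, $b(\tau)\le0$.
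\end{enumerate}
The time $0$ satisfies (I) if $b(0)\ne0$ and $x(0)b(0)\ge0$. Otherwise it satisfies (II).

Let $\tau$ satisfy (I), and let $(\tau,\tau')$ be the maximal interval on which $a>0$. There $\dot y>\gamma x$, so by Lemma \ref{coop} we have $x,y>0$ on this interval, and also at $\tau'$ if $\tau'<\infty$. If $\tau'=\infty$, then $\dot x\ge x>0$ contradicts $x=O(t)$. So $\tau'$ is finite and satisfies (II).

Let $\tau$ satisfy (II), and let $(\tau,\tau')$ be the maximal interval on which $x>0$. Lemma \ref{coop}, applied to $(-a,-b)$, gives $a,b<0$ on this interval, and also at $\tau'$ if $\tau'<\infty$. By Step 1, $\tau'$ is finite. Then $x(\tau')=0$ and $y(\tau')=\dot x(\tau')\le0$, so $\tau'$ satisfies (I) after a change of sign.

We thus obtain an infinite increasing sequence of times which are alternately zeros of $a$ and of $x$. At a finite limit point $a,\dot a,x,\dot x$ would all vanish, and the solution would be trivial. So the sequence is unbounded. Rolle's theorem provides the zeros of $b$.

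\step{Step 3: Put $M(T)=\int_T^\infty e^{-\delta t}|a|\,dt$. There is a constant $C$ such that}
\begin{equation}\label{gain}
\int_T^\infty|b|\le CM(T)\quad\mbox{ along a sequence }T\to\infty.
\end{equation}
Write $\dot b=\nu b+F$ with $F=\alpha a-\varepsilon x$. Note that $I(t)\le Ce^{-2\delta t}M(T)$ for $t\ge T$.

In case (A), let $T$ be a large zero of $x$. By Step 2, each component of $\{t>T:x(t)>0\}$ is bounded. At its left endpoint $y=\dot x\ge0$, and inside it $\dot y\ge-\beta|a|$. So $y\ge-I(T)$ on the component, and at the maximum of $x$ we get $x\le\mu x=-y\le I(T)$. The same applies to $-x$. Hence $|x|\le I(T)$ on $[T,\infty)$ and $\int_T^\infty|F|\le CM(T)$. Integrating backwards from a zero of $b$ beyond $t$, we find
$$
|b(t)|\le\int_t^\infty e^{-\nu_\infty(s-t)/2}|F(s)|\,ds\quad\mbox{ for }t\ge T,
$$
and \eqref{gain} follows.

In case (B), estimate \eqref{xB} gives $\int_T^\infty e^{\delta t}|F|\,dt\le CM(T)$ for all large $T$. If $\nu_\infty\ge0$, backward integration from a zero of $b$ yields
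$$
|b(t)|\le\int_t^\infty e^{\delta(s-t)}|F(s)|\,ds\le Ce^{-\delta t}M(T)\quad\mbox{ for }t\ge T.
$$
If $\nu_\infty<0$, we take for $T$ a large zero of $b$ and obtain
$$
|b(t)|\le\int_T^te^{\nu_\infty(t-s)/2}|F(s)|\,ds\quad\mbox{ for }t\ge T.
$$
Either bound implies \eqref{gain}.

\step{Step 4: Conclusion.} Since $a$ has a zero in $[T,\infty)$, \eqref{gain} gives $|a|\le CM(T)$ there. Thus $M(T)\le C\delta^{-1}e^{-\delta T}M(T)$, and $M(T)=0$ for some large $T$. By \eqref{lin} and $\varepsilon>0$, the functions $a,b,x,y$ vanish in turn on $[T,\infty)$. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1} completed.} Only uniqueness remains.

\medskip\noindent{\bf Case 1: $0<k<1$.} Take two admissible, rapidly decaying solutions. By Lemma \ref{asym}, each has $X\sim(1-k)\eta$ and $t\sim(1-k)\eta^2/2$. Hence $X_i^2\sim2(1-k)t$. Also $R_i\to1$, so $Y_i\sim t$ and $b\to0$. By \eqref{coef}, $\alpha$ and $\beta$ decay exponentially, $\nu\to1$ and $\varepsilon=O(t^{-3/2})$. Lemma \ref{osc}(A) gives $x(0)=b(0)=0$. The two solutions therefore have the same Cauchy data at the wall.

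\medskip\noindent{\bf Case 2: $c=-k\in[0,1]$.} Take any two admissible solutions. By Lemma \ref{basic}, $1-u_i$ and $1-w_i$ are integrable, so $h_i(\eta)-(1+c)\eta$ is bounded. For $\lambda\ge0$ let $(u^\lambda,w^\lambda,h^\lambda)=(u_1,w_1,h_1)(\cdot+\lambda)$. Then $h^\lambda\ge h_2$ on $[0,\infty)$ for large $\lambda$. Let $\lambda\ge0$ be the least number with this property. The function $\zeta=u^\lambda-u_2$ satisfies
$$
\zeta''+h_2\zeta'-(u^\lambda+u_2)\zeta=(h_2-h^\lambda)(u^\lambda)'\le0,
$$
so $u^\lambda\ge u_2$ by Lemma \ref{MP}. In the same way $w^\lambda\ge w_2$. Hence $h^\lambda-h_2$ is nondecreasing and $h^\lambda-h_2\ge h_1(\lambda)$. If $\lambda>0$, this lower bound is positive. As $h_1'$ is bounded, $\lambda$ could then be decreased. So $\lambda=0$, $u_1\ge u_2$ and $w_1\ge w_2$. By symmetry the two solutions coincide. \hfill\qed

\section{Proof of Theorem \ref{thm2}}

For $k=1$ we have $h'=u-w\le1-w$ and $\sigma=h(\infty)$.

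\begin{lemma}\label{eight}
If $k=1$, every fast profile satisfies $h(L)\le2\sqrt2$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{fast}, $\Lambda\ge0$ on a maximal interval $[\eta_0,L)$. There $(h^2/4)'\le h(1-w)/2\le w'$, and so
$$
\frac{h(L)^2}4\le\frac{h(\eta_0)^2}4+1-w(\eta_0).
$$
On the other hand, $h(\eta_0)^2/4\le1+w(\eta_0)$. This is trivial if $\eta_0=0$. If $\eta_0>0$, it follows from \eqref{Lam}, because $\Lambda(\eta_0)=0\le\Lambda'(\eta_0)$. Thus $h(L)^2\le8$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.} (i) If $\sigma=\infty$, both cases of Lemma \ref{asym} give $hZ\ge1$ for large $\eta$. Then $h'/h\le(1-w)Z=w'$, so $h$ is bounded, which is absurd. Hence $\sigma<\infty$. By \eqref{XZ} and Lemma \ref{ric}, $X$ tends to the positive root of $X^2-\sigma X-2=0$, and $Z$ tends to a real root of $Z^2-\sigma Z+2=0$. In particular $\sigma\ge2\sqrt2$, and the limit of $Z$ is positive.

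\medskip
(ii) Take two admissible solutions with the same $\sigma$. By the proof of (i), $X_i$ and $R_i$ have finite positive limits. So $e^{-Y_i}$ decays exponentially in $t$, and the same is true of $\alpha,\beta,\gamma$ in \eqref{coef}. Further, $\nu$ and $\varepsilon$ converge, $|x|+|a|=O(t)$ and $y\to0$. Uniqueness follows from Lemma \ref{osc}(B).

For existence, fix $\sigma\ge2\sqrt2$ and $L>\sigma+3$. Apply Lemma \ref{fix} with $\Phi(u,w)=\int_0^L(u-w)-\sigma$. Alternative (b) is excluded by Lemmas \ref{limit}(i) and \ref{eight}. In alternative (c), $\cL w\ge0$ gives $w\le0$, so $h(L)\ge\int_0^Lu\ge L-1>\sigma$, contrary to $\Phi<0$. Therefore $h(L)=\sigma$, and
$$
\int_0^L(1-w)=\sigma+\int_0^L(1-u)\le\sigma+1.
$$
So $w$ is positive somewhere in $(0,\sigma+2)$. By Lemma \ref{basic}(ii), $w$ and $w'$ are positive on $[\sigma+2,L)$. There $Z'\ge1-\sigma Z$, which gives $Z\ge1/(2\sigma)$ on $[\sigma+3,L)$. Consequently
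$$
0\le h'\le1-w\le e^{-(\eta-\sigma-3)/(2\sigma)}\quad\mbox{ for }\sigma+3\le\eta\le L.
$$
This bound does not depend on $L$. Letting $L\to\infty$ in Lemma \ref{limit}(iii), we obtain an admissible solution with $h(\infty)=\sigma$.

\medskip
(iii) Consider a fast profile of infinite length with $k=1$. By Lemma \ref{eight}, $\int_0^\infty(1-w)\le2\sqrt2+1$. Since $w$ is eventually monotone, $w\to1$. The profile is thus admissible, and $\sigma=2\sqrt2$ by (i) and Lemma \ref{eight}. Together with (ii) and Section 2, this shows that for each $k\in[-1,1]$ there is exactly one fast profile of infinite length, namely the one given by $(f_{-k},g_{-k})$. Continuity now follows from Lemma \ref{limit}(iii). \hfill\qed

\medskip
\noindent{\bf Remark.} For completeness we recall why \eqref{HD} has no solution when $k>1$. Put $\phi=1-w$ and $\mathcal E=\frac12(\phi')^2+k(\phi^2-\frac13\phi^3)$. For large $\eta$ we would have $h<0$, $\mathcal E\ge0$ and $\mathcal E'=-h(\phi')^2\ge0$. Since $\liminf_{\eta\to\infty}\mathcal E=0$, this forces $w\equiv1$, contrary to $w(0)=0$.

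\section{Proof of Theorem \ref{thm3}}

By Lemma \ref{basic}, an admissible solution with $w'(0)\ge0$ has $w,w'>0$ on $(0,\infty)$. If $w'(0)<0$, then $w$ changes sign exactly once. It is therefore enough to study $w'(0)$.

\begin{lemma}\label{half}
If $1/2\le k\le1$, every admissible solution has $w'(0)<0$.
\end{lemma}

\begin{proof}
Suppose $w'(0)\ge0$. Then $w,Z\ge0$ and $h'\le u$. Let $\psi=1-u$, so that $\cL\psi=\psi(2-\psi)$.

\step{Step 1: $\psi\ge(1-\eta/3)_+^4$.} Put $\psi_\ell=(1-\eta/\ell)_+^4$ for $\ell>0$, and $\psi_0=0$. We prove by induction that $\psi\ge\psi_\ell$ for $\ell=0,\frac1{10},\frac2{10},\dots,3$. Assume $\psi\ge\psi_{\ell-1/10}$. Since $\psi_\ell$ increases with $\ell$ and $\int_0^\infty\psi_\ell=\ell/5$, we have, for $\eta<\ell$ and $s=1-\eta/\ell$,
$$
h\le\int_0^\eta(1-\psi_\ell)+\frac1{50}=\ell\Big(\frac45-s+\frac{s^5}5\Big)+\frac1{50}.
$$
As $\ell\le3$, it follows that
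$$
\begin{aligned}
\cL\psi_\ell-\psi_\ell(2-\psi_\ell)&\ge s^2\Big[\frac{12}{\ell^2}-\frac{2}{25\ell}-\frac{16}5s+2s^2+\frac{s^6}5\Big]\\
&\ge s^2\Big[\frac{12}{\ell^2}-\frac2{25\ell}-\frac{32}{25}\Big]\ge0.
\end{aligned}
$$
For $\eta\ge\ell$ the left-hand side vanishes. So $\zeta=\psi-\psi_\ell$ satisfies $\cL\zeta\le(2-\psi-\psi_\ell)\zeta$, and $\zeta\ge0$ by Lemma \ref{MP}.

\step{Step 2: $Z$ blows up.} Let $\Gamma=Z-h$. By \eqref{XZ} and $k\ge1/2$,
\begin{equation}\label{Gam}
Z'\ge Z\Gamma+\frac12,\qquad\Gamma'=Z\Gamma+k+2kw-u\ge Z\Gamma+\psi+w-\frac12.
\end{equation}
Since $\Gamma(0)\ge0$ and $\Gamma'(0)>0$, we have $\Gamma>0$ on a maximal interval $(0,\eta_0)$. There $Z\ge\eta/2$, so
$$
w\ge1-e^{-\eta^2/4}\ge\frac{\eta^2}4-\frac{\eta^4}{32}.
$$
By Step 1, $\psi\ge1-\frac43\eta+\frac23\eta^2-\frac4{27}\eta^3$ on $[0,3]$. Integrating \eqref{Gam}, we get for $0<\eta\le\min\{\eta_0,5/3\}$
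$$
\Gamma(\eta)\ge\frac{2\eta}9\Big(\eta-\frac32\Big)^2+\eta^3\Big(\frac1{12}-\frac\eta{27}-\frac{\eta^2}{160}\Big)\ge\frac{11}{2592}\,\eta^3>0.
$$
Hence $\eta_0>5/3$. On $[5/3,\eta_0)$ we have $w>1/2$, because $25/36>\ln2$. Thus $\Gamma'\ge Z\Gamma\ge\Gamma^2$ there. This forces $\eta_0=\infty$, and then $\Gamma$ blows up at a finite point, a contradiction.
\end{proof}

\begin{lemma}\label{scale}
Let $0\le k_2\le1/2$ and $k_2<k_1\le1$. Let $(u_2,w_2,h_2)$ be the fast profile of infinite length for $k_2$, and assume $w_2'(0)\ge0$. Then every admissible solution $(u_1,w_1,h_1)$ for $k_1$ has $w_1'(0)<w_2'(0)$.
\end{lemma}

\begin{proof}
Suppose $w_1'(0)\ge w_2'(0)$. Then $w_i,w_i'\ge0$. For $\lambda\ge1$ define
$$
h^\lambda(\eta)=\lambda h_2(\lambda\eta),\qquad u^\lambda(\eta)=u_2(\lambda\eta),\qquad w^\lambda(\eta)=\lambda^{-2}w_2(\lambda\eta).
$$
By Lemma \ref{basic}, $h_1'\le u_1$ and $u_2/2\le h_2'\le u_2$, and both $u_i$ are comparable to $\min\{\eta,1\}$. So $h_1/h_2$ and $\eta h_2'/h_2$ are bounded on $(0,\infty)$. In particular $h_1\le h^\lambda$ for large $\lambda$. Let $\lambda\ge1$ be the least number with this property. Then
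$$
\begin{aligned}
(u^\lambda)''+h_1(u^\lambda)'&\le-\lambda^2\big(1-(u^\lambda)^2\big)\le-\big(1-(u^\lambda)^2\big),\\
(w^\lambda)''+h_1(w^\lambda)'&\le k_2\big(1-\lambda^4(w^\lambda)^2\big)\le k_2\big(1-(w^\lambda)^2\big).
\end{aligned}
$$
The first line and Lemma \ref{MP} give $u_1\le u^\lambda$. To use the second, let $Y^\lambda=-\ln(1-w^\lambda)$, $Z^\lambda=(Y^\lambda)'$, $p=Y_1-Y^\lambda$ and $q=Z_1-Z^\lambda$. As before, $w_1-w^\lambda=\varphi p$ with $\varphi>0$, and we obtain
\begin{equation}\label{pq}
p'=q,\qquad q'\ge(Z_1+Z^\lambda-h_1)q+k_2\varphi p+k_1-k_2.
\end{equation}
Here $p(0)=0$ and $q(0)=w_1'(0)-w_2'(0)/\lambda\ge0$. Lemma \ref{coop} gives $p,q\ge0$, so $w_1\ge w^\lambda$.

Since $k_2w_2\le u_2/2\le h_2'$, we deduce
$$
h_1'(\eta)\le u^\lambda(\eta)-k_2w^\lambda(\eta)=\big[h_2'+(1-\lambda^{-2})k_2w_2\big](\lambda\eta)\le(2-\lambda^{-2})h_2'(\lambda\eta).
$$
After integration,
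$$
h_1\le\big[1-(1-\lambda^{-2})^2\big]h^\lambda.
$$
If $\lambda>1$, the factor in brackets is less than $1$. As $\partial_\lambda\ln h^\lambda$ is bounded uniformly in $\eta>0$ and $\lambda\ge1$, this contradicts the minimality of $\lambda$. So $\lambda=1$ and $h_1\le h_2$.

By \eqref{fast}, $2Z_2\ge h_2\ge h_1$ for large $\eta$. Then \eqref{pq} gives $q'\ge q^2+k_1-k_2$, and $q$ blows up at a finite point. This is impossible.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3} completed.} The function $k\mapsto g_{-k}''(0)$ is continuous by Theorem \ref{thm2}(iii). It is positive for $k\le0$ by Lemma \ref{basic}, and negative at $k=1/2$ by Lemma \ref{half}. Let $k_*\in(0,1/2)$ be its smallest zero and put $c_*=-k_*$. Then (i) holds. Lemma \ref{scale} with $k_2=k_*$ gives (ii), and with $k_2\in[0,k_*)$ it gives (iii).

It remains to exclude $k_*\le1/3$. Assume this, and consider the fast profile for $k=k_*$. Put $G=u-k-2kw$. Since $\big(w'-h(1-w)\big)'=-(1-w)G$ and $w'(0)=0$, rapid decay yields
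\begin{equation}\label{mom}
\int_0^\infty(1-w)G\,d\eta=0.
\end{equation}
From $w''\le k$ we get $0\le w\le\eta^2/6$, and so
$$
G\ge G_0:=\frac23-e^{-\eta}-\frac{\eta^2}9.
$$
The function $G_0$ is concave, equals $-1/3$ at $0$, and is positive at $1/2$ and at $3/2$. Hence its negative part has integral at most $1/12$ over $[0,3/2]$. On this interval $5/8\le1-w\le1$. Therefore
$$
\int_0^{3/2}(1-w)G\ge\frac58\int_0^{3/2}G_0-\frac38\cdot\frac1{12}=\frac58\Big(e^{-3/2}-\frac18\Big)-\frac1{32}>0.
$$
By Lemma \ref{convex}, $G$ is a concave function of $u$. It is positive at $\eta=3/2$ and tends to $1-3k\ge0$, so $G\ge0$ for $\eta\ge3/2$. This contradicts \eqref{mom}. \hfill\qed

\section{Proof of Theorem \ref{thm4}}

Here $0<k<1$. The decay rate follows from \eqref{dich} and Theorem \ref{thm1}, and $\rho(-k)>-k$ by Lemma \ref{convex}.

System \eqref{S} is invariant under $(k,w)\mapsto(-k,-w)$. Thus $u=f_k'$, $w=-g_k'$ define a profile for the parameter $k$. By Lemma \ref{basic}(ii) and \eqref{m}, the corresponding function $m=w+ku$ satisfies $\cL m\ge0$, $m(0)=0$ and $m(\infty)=k-1<0$. Lemma \ref{MP} gives $m'(0)<0$, that is, $-\rho(k)<-k$.

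Fix $r\in(-\rho(k),\rho(-k))$ and apply Lemma \ref{fix} with $\Phi(u,w)=ru'(0)-w'(0)$. Suppose that (b) occurs along a sequence $L\to\infty$. By Lemma \ref{limit}, a subsequence converges to the fast profile for $k$, so $\rho(-k)\le r$, a contradiction. If (c) occurs along such a sequence, then $(u,-w,h)$ converges in the same way to the fast profile for $-k$. This gives $r\le-\rho(k)$, again a contradiction. So (a) holds for all large $L$, and in the limit we obtain a profile of infinite length with $w'(0)=ru'(0)$.

By Lemma \ref{basic}(ii), $w$ has a limit $w_\infty$. Suppose $|w_\infty|<1$. Since $h\le2\eta$, there is $\delta>0$ such that
$$
(e^Hw')'\ge2\delta e^H\ge\delta\,(e^H/\eta)'\quad\mbox{ for large }\eta.
$$
Then $w'\ge\delta/\eta-Ce^{-H}$, and $w$ is unbounded, which is false. If $w_\infty=-1$, then $(u,-w,h)$ is admissible for the strain ratio $k>0$, and Theorem \ref{thm1} gives $r=-\rho(k)$, which is also false. Hence $w_\infty=1$ and the solution is admissible. It differs from $(f_c,g_c)$ because $r\ne\rho(c)$. \hfill\qed

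\appendix
\section{Some comparison results for ordinary differential equations}

All coefficients below are continuous. The first statement is the one-dimensional strong maximum principle with the boundary point lemma.

\begin{lemma}\label{MP}{\rm (See \cite[Chapter 1]{PW})}
Let $0<L\le\infty$ and let $\zeta\in C^2[0,L)$ satisfy $\zeta''+p\zeta'-q\zeta\le0$, where $q\ge0$. If $\zeta(0)\ge0$ and $\liminf_{\eta\to L}\zeta(\eta)\ge0$, then $\zeta\ge0$. If in addition $\zeta\not\equiv0$, then $\zeta>0$ on $(0,L)$, and $\zeta(0)=0$ implies $\zeta'(0)>0$.
\end{lemma}

The second is the linear case of Kamke's comparison principle for cooperative systems.

\begin{lemma}\label{coop}
Suppose that on $[t_0,t_1]$
$$
\dot p\ge a_{11}p+a_{12}q,\qquad\dot q\ge a_{21}p+a_{22}q,\qquad a_{12},a_{21}\ge0,
$$
and that $p(t_0),q(t_0)\ge0$. Then $p,q\ge0$ on $[t_0,t_1]$. If moreover $a_{12}>0$ and the second inequality is strict on $(t_0,t_1)$, then $p,q>0$ on $(t_0,t_1]$.
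\end{lemma}

\begin{proof}
Integrating factors remove the diagonal coefficients. The transition matrix of the remaining system has nonnegative entries, by its Picard series, so variation of constants gives $p,q\ge0$. Under the additional assumption, $\dot q>a_{22}q$ gives $q>0$, and then $\dot p>a_{11}p$ gives $p>0$.
\end{proof}

\begin{lemma}\label{ric}
Let $Q$ solve $\dot Q=Q^2+pQ+q$ on $[0,\infty)$, where $p$ and $q$ have finite limits $p_\infty$ and $q_\infty$. Then $Q$ converges to a real root of $Q^2+p_\infty Q+q_\infty=0$.
\end{lemma}

\begin{proof}
We have $\dot Q\ge Q^2/2$ whenever $|Q|$ is large. So $Q$ is bounded below, and it is bounded above because it does not blow up. For large $t$, a level which is not a root can be crossed in one direction only. Hence $Q$ converges. Then $\dot Q$ converges too, and its limit must be zero.
\end{proof}

\end{document}
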